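\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\PDiff}{PDiff}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Inj}{Inj}
\newcommand{\Q}{\mathbb{Q}}

\title{A short proof of representation stability\\ for pure mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jim\'enez Rolland proved representation stability with linear ranges, and polynomiality of characters and Betti numbers, for configuration spaces of surfaces, moduli spaces of pointed curves, pure mapping class groups and classifying spaces of diffeomorphism groups. We give a short self-contained proof of this theorem, with ranges at least as good. It consists of two inductions on the mapping cone of the map that forgets a point. The first uses a fibration and excision, and the second uses a long exact sequence and the branching rule. Neither the Noetherian property nor any other structure theorem for FI-modules is needed.
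\end{abstract}

\section{Introduction}

The purpose of this paper is to give an elementary proof of the main theorem of \cite{JR15}. That theorem describes how the cohomology of certain spaces and groups $X_n$, built from $n$ labelled points in a manifold, depends on $n$. In each case the points can be relabelled and forgotten, so $H^i(X_\bullet;k)$ is an \emph{FI-module} in the sense of \cite{CEF}: a functor from finite sets and injections to vector spaces over the field $k$. The families are the following.

\begin{itemize}
\item[{\bf (1)}] The configuration space $\Conf_n(M)$ of injections from $[n]=\{1,\dots,n\}$ to a manifold $M$.
\item[{\bf (2)}] The moduli space $\mathcal M_{g,n}$ of smooth complex curves of genus $g$ with $n$ labelled points.
\item[{\bf (3)}] The pure mapping class group $\PMod^n(M)=\pi_0\PDiff^n(M)$. Here $M$ is smooth and connected, and $\PDiff^n(M)$ is the subgroup of $\Diff(M\text{ rel }\partial M)$ fixing each of $n$ interior points. Put $\Mod(M)=\PMod^0(M)$. For the compact oriented surface of genus $g$ with $r$ boundary circles we require diffeomorphisms to preserve orientation, and write $\PMod^n_{g,r}$ and $\Mod_{g,r}$.
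\item[{\bf (4)}] The classifying space $B\PDiff^n(M)$. For oriented $M$ one may also use the orientation-preserving subgroup.
\end{itemize}

In (3) and (4), the quotient $X_n/S_n$ means the analogous object for diffeomorphisms that are allowed to permute the $n$ points. In all cases its rational cohomology is $H^*(X_n;\Q)^{S_n}$.

\subsection{Main result}

Write $Z_l(\sigma)$ for the number of $l$-cycles of a permutation $\sigma$, and give $Z_l$ degree $l$. The \emph{length} of a representation of $S_n$ is the largest number of rows in the Young diagram of an irreducible constituent.

\begin{theo}\label{MAIN}
Let $i\geq0$, and let $X_n$, $w$ and $N=2w$ be as in Table~\ref{TAB}.
\begin{itemize}
\item[{\bf i)}] The sequence $H^i(X_n;\Q)$ is uniformly representation stable for $n\geq N$.
\item[{\bf ii)}] The groups $H^i(X_n/S_n;\Q)$ are isomorphic to each other for $n\geq N$.
\item[{\bf iii)}] There is a unique polynomial $Q_i\in\Q[Z_1,Z_2,\dots]$ giving the character of $H^i(X_n;\Q)$ for all $n\geq N$. Its degree is at most $w$.
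\item[{\bf iv)}] For every $n$, the length of $H^i(X_n;\Q)$ is at most $w+1$.
\end{itemize}
Moreover, let $k$ be any field, with $k=\Q$ in the case of $\mathcal M_{g,n}$. There is an integer-valued polynomial $P$ of degree at most $w$ such that $\dim_kH^i(X_n;k)=P(n)$ for $n\geq N-1$.
\end{theo}

\begin{table}[htbp]
\centering
\caption{The bounds. Values in parentheses are for nonempty boundary.}\label{TAB}
\medskip
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|p{7.4cm}|c|c|c|}
\hline
$X_n$ & Hypotheses & $w$ & $N$ & $N$ in \cite{JR15}\\
\hline
$\Conf_n(\Sigma)$ & $\Sigma$ a connected surface, $\pi_1\Sigma$ finitely generated & $2i$ & $4i$ & $5i$ \ $(4i)$\\
\hline
$\mathcal M_{g,n}$ & $g\geq2$ & $2i$ & $4i$ & $6i$\\
\hline
$\PMod^n_{g,r}$ & $2g+r>2$ & $2i$ & $4i$ & $6i$ \ $(4i)$\\
\hline
$\PMod^n(M)$ & $\dim M\geq3$; $\pi_1M$ and $\Mod(M)$ of type $FP_\infty$; $\pi_1M$ centerless or $\pi_1\Diff(M)=0$ & $i$ & $2i$ & $3i$ \ $(2i)$\\
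\hline
$B\PDiff^n(M)$ & $M$ compact, $\dim M\geq3$; $B\Diff(M\text{ rel }\partial M)$ homotopy equivalent to a CW complex with finite skeleta & $i$ & $2i$ & $3i$\\
\hline
\end{tabular}
\end{table}

\noindent{\bf Remarks:}
\begin{itemize}
\item Theorem~\ref{MAIN} contains \cite[Theorem 1.1]{JR15}. The bounds on degree and length are the same, and $N$ is never larger. The first row covers the surfaces considered there, which are connected and oriented with finite-dimensional cohomology.
\item Our contribution is the proof. We claim no priority for the improved ranges, which have the same form as those obtained with FI-homology in \cite{Bah,Gue,MW,And}.
\end{itemize}

\noindent{\bf The approach.} The Poincar\'e polynomials of $\Conf_n(\mathbb R^d)$ satisfy $P_{n+1}-P_n=nt^{d-1}P_n$. Taking repeated differences shows that each Betti number is a polynomial in $n$. We do the same with cochains. The difference operator becomes the cone $\Delta C$ of the map $C^*(X_n)\to C^*(X_{n+1})$. Sections~\ref{PARTI} and~\ref{PARTII} show that in every example
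\begin{equation}\label{LINE}
H^j(\Delta^mC)=0\quad\text{for }j<m/\beta,
\end{equation}
where $\beta=2$ for surfaces and $\beta=1$ in higher dimensions. Section~\ref{LES} shows that \eqref{LINE} implies all of Theorem~\ref{MAIN}, by undoing one $\Delta$ at a time.\medskip

\noindent{\bf Earlier work.} The proof in \cite{JR15} rests on Totaro's spectral sequence \cite{Tot} as analysed by Church \cite{Chu12}, on the theory of weight and stability degree \cite{CEF}, and on the Noetherian and polynomiality theorems of \cite{CEFN}. Integral versions were obtained in \cite{JR19} using \cite{CMNR}.

The idea of estimating the cochain complex first, and passing to cohomology only at the end, comes from Church--Miller--Nagpal--Reinhold \cite{CMNR}, Gan--Li \cite{GL} and Miller--Wilson \cite{MW}. See Gu\`es \cite{Gue} and Arro \cite{Arr} for its formulation in terms of cubes. This line of work is the closest to ours.

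For configuration spaces, \eqref{LINE} is a reformulation of \cite[Proposition 4.7]{MW}. It is proved there from the puncture resolution, the classification of FI\#-modules and earlier stability theorems for open manifolds. In dimension at least $3$, Gu\`es proves such bounds with the higher Blakers--Massey theorem. Anderson \cite{And} passes the bound to homotopy quotients, and our Lemma~\ref{FIB} is a relative form of that step. The generation bound in Theorem~\ref{ALG} is close to \cite[Theorem 2.2]{Gue}. Bahran \cite{Bah} converts bounds on FI-hyperhomology into ranges for dimensions and multiplicities, using regularity and local cohomology of FI-modules.

Here we use none of these results. The recursion \eqref{REC} proves \eqref{LINE} for open and closed manifolds at once, with no computation of the cohomology of any configuration space. The short exact sequence \eqref{SES} then replaces the structure theory of FI-modules. Two of the devices are borrowed. Induction on the derivative is a standard method for FI-modules \cite{CEFN,CE,Chu16}. Fibering over one point, and comparing $M$ with $M$ minus a point, both appear in Randal-Williams's work on unordered configurations \cite{RW}.

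\section{Preliminaries}\label{PRE}

Throughout, $k$ is a field and $n$ is a non-negative integer.

\subsection{FI-modules and their complexes}

We write $W_S$ for the value of an FI-module $W$ on a finite set $S$, and $W_n=W_{[n]}$. We say that $W$ is \emph{generated in degree $\leq g$} if, for each $n>g$, the images of $W_S$ for proper subsets $S\subset[n]$ span $W_n$. For $g<0$ this means $W=0$.

The \emph{shift} of $W$ is $W^+_S=W_{S\sqcup\{*\}}$, and the inclusions $S\subset S\sqcup\{*\}$ give a map $\iota\colon W\to W^+$. An element of $\ker\iota$ is killed by every injection that is not a bijection, since such an injection factors through $S\subset S\sqcup\{*\}$.

\begin{definition}
For a cochain complex $C$ of FI-modules and $m\geq0$, put
$$\Delta C=\Cone(\iota\colon C\to C^+),\qquad \nu_m(C)=\inf\{j: H^j(\Delta^mC)\neq0\}.$$
\end{definition}

Thus $\nu_{m+1}(C)=\nu_m(\Delta C)$, and there is a long exact sequence of FI-modules
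\begin{equation}\label{CONE}
H^{i-1}(\Delta C)\xrightarrow{\ \partial\ }H^i(C)\xrightarrow{\ \iota\ }H^i(C)^+\longrightarrow H^i(\Delta C)\xrightarrow{\ \partial\ }H^{i+1}(C)\xrightarrow{\ \iota\ }\cdots
\end{equation}
The functor $\Delta$ preserves quasi-isomorphisms, short exact sequences, products and shifts of cohomological degree. This and \eqref{CONE} give the following rules, which we use freely.
\begin{itemize}
\item Quasi-isomorphic complexes have the same $\nu_m$.
\item $\nu_m(C[-p])=\nu_m(C)+p$, and $\nu_m(C)\geq\nu_0(C)-m$.
\item If $\nu_m\geq c$ for each of a family of complexes, then the same holds for their product, and for any extension of one by another.
\end{itemize}

A \emph{co-FI-space} $X$ is a contravariant functor from finite sets and injections to spaces, and $X^+_S=X_{S\sqcup\{*\}}$. Its singular cochains $C^*(X)$, with coefficients in $k$, form a complex of FI-modules. We abbreviate $\nu_m(C^*(X))$ to $\nu_m(X)$, and likewise for pairs. Note that $\nu_0(X)\geq0$.

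\subsection{Representations in characteristic zero}

For a partition $\lambda$ and $n\geq|\lambda|+\lambda_1$, let $V(\lambda)_n$ be the irreducible rational representation of $S_n$ with diagram $(n-|\lambda|,\lambda_1,\lambda_2,\dots)$. Every irreducible has this form for exactly one $\lambda$. A representation has \emph{weight $\leq w$} if all its constituents $V(\lambda)_n$ have $|\lambda|\leq w$.

Following \cite{CF}, an FI-module $W$ over $\Q$ is \emph{uniformly representation stable for $n\geq N$} if three conditions hold in that range: $W_n\to W_{n+1}$ is injective, its image generates $W_{n+1}$ under $S_{n+1}$, and the multiplicity of each $V(\lambda)_n$ in $W_n$ is independent of $n$.

We need two classical theorems. The first is the \emph{branching rule} \cite[Lecture 4]{FH}: the restriction $\Res$ from $S_{n+1}$ to $S_n$ of an irreducible is the sum of the irreducibles obtained by deleting one box. So restriction does not raise weight. Writing $\lambda\lessdot\mu$ when $\lambda$ is $\mu$ with one box deleted, we have
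\begin{equation}\label{BRANCH}
\Res V(\mu)_{n+1}\cong V(\mu)_n\oplus\bigoplus_{\lambda\lessdot\mu}V(\lambda)_n\qquad(n\geq|\mu|+\mu_1).
\end{equation}
The second is a form of \emph{Frobenius's character formula} \cite[I.7, Example 14]{Mac}: for each $\lambda$ there is a polynomial of degree $|\lambda|$ in $Z_1,Z_2,\dots$ that gives the character of $V(\lambda)_n$ for all $n\geq|\lambda|+\lambda_1$.

\begin{lemma}\label{BOUNDED}
Let $W$ be an FI-module over $\Q$ with finite-dimensional values, generated in degree $\leq g$. Then each $W_n$ has weight $\leq g$, and the multiplicities in $W_n$ are bounded independently of $n$.
\end{lemma}

\begin{proof}
The module $W$ is a quotient of a finite sum of FI-modules $S\mapsto\Q[\Inj([m],S)]$ with $m\leq g$. For $n\geq m$ we have $\Inj([m],[n])=S_n/S_{n-m}$. By Frobenius reciprocity and branching, the multiplicity of $V(\lambda)_n$ in $\Q[S_n/S_{n-m}]$ counts the ways to reduce its diagram to a single row by deleting $m$ boxes in succession. This number is at most $m!$, and it is zero if $|\lambda|>m$.
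\end{proof}

\section{A long exact sequence argument}\label{LES}

This section contains all the algebra in the proof.\medskip

\noindent{\bf Setting:} $C$ is a cochain complex of FI-modules over $k$, and every $H^j(C)_n$ is finite-dimensional. By \eqref{CONE}, the same is then true of $\Delta C$.

\begin{theo}\label{ALG}
Let $i$ and $w\geq-1$ be integers with $\nu_{w+1}(C)>i$, and put $W=H^i(C)$.
\begin{itemize}
\item[(a)] $W$ is generated in degree $\leq2w$, and $W_n\to W_{n+1}$ is injective for $n\geq2w-1$.
\item[(b)] For $n\geq2w-1$, $\dim W_n$ is given by a polynomial in $n$ of degree $\leq w$.
\item[(c)] If $k=\Q$, there are integers $c_\lambda\geq0$ with $W_n\cong\bigoplus_{|\lambda|\leq w}V(\lambda)_n^{\oplus c_\lambda}$ for all $n\geq2w$.
\item[(d)] If $k=\Q$, every $W_n$ has weight $\leq w$.
\end{itemize}
\end{theo}

\begin{proof}
We use induction on $w$, for all $C$ and $i$ at once. If $w=-1$, then $W=0$. Let $w\geq0$. Since $\nu_w(\Delta C)>i$, the theorem holds with $w-1$ in place of $w$ for
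$$W'=H^i(\Delta C)\qquad\text{and}\qquad W''=H^{i-1}(\Delta C).$$
In particular these are generated in degree $\leq2w-2$. The two maps $\partial$ in \eqref{CONE} land in $\ker\iota$, so they vanish on every element that comes from a smaller set. They therefore vanish on $W''_n$ and $W'_n$ for $n\geq2w-1$. We obtain exact sequences of $S_n$-representations
\begin{equation}\label{SES}
0\longrightarrow W_n\xrightarrow{\ \iota\ }\Res W_{n+1}\longrightarrow W'_n\longrightarrow0\qquad(n\geq2w-1).
\end{equation}

(a) Injectivity is part of \eqref{SES}. Let $n\geq2w$, and let $L\subset W_{n+1}=W^+_n$ be the span of the images from smaller sets. Now $W'_n$ is spanned by the images of $W'_S$ for $S\subset[n]$ of size $n-1$, and each $W^+_S\to W'_S$ is onto by \eqref{SES}. Hence $L$ surjects onto $W'_n$. (If $n=0$, then $w=0$ and $W'=0$.) As $L$ also contains the kernel $\iota W_n$, it is all of $W_{n+1}$.

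(b) By \eqref{SES}, $\dim W_{n+1}-\dim W_n=\dim W'_n$ for $n\geq2w-1$. In this range the right side is a polynomial of degree $\leq w-1$, which is zero if $w=0$.

(c) Let $c_\lambda(n)$ be the multiplicity of $V(\lambda)_n$ in $W_n$. Let $c'_\lambda$ be the stable multiplicities for $W'$, so that $c'_\lambda=0$ for $|\lambda|\geq w$. By (a) and Lemma~\ref{BOUNDED}, $c_\lambda(n)$ is bounded, and is zero for $|\lambda|>2w$. For $n\geq4w$ and $|\lambda|\leq2w$, \eqref{BRANCH} and \eqref{SES} give
$$c_\lambda(n+1)-c_\lambda(n)=c'_\lambda-\sum_{\mu\gtrdot\lambda}c_\mu(n+1).$$
Descending induction on $|\lambda|$ shows that $c_\lambda(n)$ has a constant value $c_\lambda$ for $n\geq4w$. Indeed, the right side is constant by induction, and a bounded arithmetic progression is constant. It follows that, for every $\lambda$,
\begin{equation}\label{DERIV}
c'_\lambda=\sum_{\mu\gtrdot\lambda}c_\mu.
\end{equation}
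Taking $|\lambda|\geq w$ shows that $c_\mu=0$ for $|\mu|>w$.

The representation $U_n=\bigoplus_{|\lambda|\leq w}V(\lambda)_n^{\oplus c_\lambda}$ is defined for all $n\geq2w$. In that range $\Res U_{n+1}\cong U_n\oplus W'_n$, by \eqref{BRANCH} and \eqref{DERIV}, while $\Res W_{n+1}\cong W_n\oplus W'_n$ by \eqref{SES}. So $W_{n+1}\cong U_{n+1}$ implies $W_n\cong U_n$. Since $W_n\cong U_n$ for $n\geq4w$, this holds for all $n\geq2w$.

(d) For $n\geq2w$ this follows from (c). For smaller $n$, use descending induction and the exact sequence $W''_n\to W_n\to\Res W_{n+1}$, whose outer terms have weight $\leq w$.
\end{proof}

\section{Vanishing lines (part I): powers and configuration spaces}\label{PARTI}

\subsection{Fibrations}

A \emph{co-FI-fibration} $X\to B$ is a co-FI-space with fibrations $X_S\to B$ that commute with the structure maps. The base $B$ is path connected and independent of $S$. The fibers over a base point form a co-FI-space $F$, and we write $X|_A$ for the part of $X$ over $A\subset B$. The next lemma is the usual estimate from Serre's filtration, applied after $\Delta^m$.

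\begin{lemma}\label{FIB}
Suppose that $(B,A)$ is $(q-1)$-connected with $q\geq1$, or that $A=\emptyset$ and $q=0$. Then
$$\nu_m(X,X|_A)\geq q+\nu_m(F).$$
\end{lemma}

\begin{proof}
After pulling back along a CW approximation \cite[\S4.1]{Hat}, we may assume that $(B,A)$ is a CW pair whose cells outside $A$ have dimension $\geq q$. Let $X^p$ be the part of $X$ over the union of $A$ and the $p$-skeleton, so $X^{q-1}=X|_A$. For each $p$-cell $e$ outside $A$, let $(Y_e,\partial Y_e)$ be the pullback of $X$ to $(D^p,\partial D^p)$. There are quasi-isomorphisms
$$C^*(X^p,X^{p-1})\longrightarrow\prod_eC^*(Y_e,\partial Y_e)\longleftarrow\prod_eC^*(Y_e)[-p].$$
The first is given by excision. The second is the cup product with the pullback of a fixed cocycle generating $H^p(D^p,\partial D^p)$. Both are natural in $S$.

The inclusion of a fiber in $Y_e$ is a natural weak equivalence. So are the inclusions of the two end fibers in the pullback of $X$ along a path. Hence $\nu_m(Y_e)=\nu_m(F)$, and $\nu_m(X^p,X^{p-1})\geq p+\nu_m(F)$. Taking extensions gives $\nu_m(X^p,X|_A)\geq q+\nu_m(F)$ for all $p\geq q$.

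Finally, each pair $(X_S,X^p_S)$ is $p$-connected, so $\nu_m(X,X^p)\geq p+1-m$. Take one more extension and let $p$ tend to infinity.
\end{proof}

\subsection{Powers of a space}

\begin{prop}\label{POWERS}
Let $K$ be a path connected space and $X_S=K^S$. Then $\nu_m(X)\geq m$.
\end{prop}

\begin{proof}
The coordinate labelled $*$ defines a co-FI-fibration $X^+\to K$ with fiber $X$. The inclusion of the fiber is a section of the forgetful map $X^+\to X$, so $\Delta C^*(X)$ is quasi-isomorphic to $C^*(X^+,X)$. Lemma~\ref{FIB}, with $A$ a point and $q=1$, gives $\nu_{m+1}(X)\geq1+\nu_m(X)$.
\end{proof}

\subsection{Configuration spaces}

The same argument applies to configuration spaces, with one additional term.

\begin{theo}\label{CONF}
Let $M$ be a connected manifold without boundary, of dimension $d\geq2$. Put $\beta=2$ if $d=2$, and $\beta=1$ if $d\geq3$. Then $\nu_m(\Conf_\bullet(M))\geq m/\beta$ for all $m\geq0$.
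\end{theo}

\begin{proof}
Fix $p\in M$, and put $X=\Conf_\bullet(M)$ and $F=\Conf_\bullet(M\setminus\{p\})$. By \cite{FN}, the map $x\mapsto x_*$ is a co-FI-fibration $X^+\to M$, with fiber $F$ over $p$. The composite $F\to X^+\to X$ is the natural inclusion. Restriction to the fiber therefore gives an exact sequence
$$0\longrightarrow C^*(X^+,F)\longrightarrow\Delta C^*(X)\longrightarrow\Cone\big(C^*(X)\to C^*(F)\big)\longrightarrow0.$$
The last term is quasi-isomorphic to $C^*(X,F)[1]$, so
\begin{equation}\label{TWO}
\nu_{m+1}(X)\geq\min\{\nu_m(X^+,F),\ \nu_m(X,F)-1\}.
\end{equation}
Put $T=C^*(X^+,X^+|_{M\setminus\{p\}})$. The pair $(M,\{p\})$ is $0$-connected and the pair $(M,M\setminus\{p\})$ is $(d-1)$-connected. Hence Lemma~\ref{FIB} gives
\begin{equation}\label{EST}
\nu_m(X^+,F)\geq1+\nu_m(F),\qquad\nu_m(T)\geq d+\nu_m(F).
\end{equation}

It remains to compare $C^*(X,F)$ with $T$. For a complex $D$ of FI-modules, define a complex $ID$ by $(ID)_S=\bigoplus_{s\in S}D_{S\setminus\{s\}}$. The complement of $F_S$ in $X_S$ is the union of the closed sets $\{x_s=p\}$ for $s\in S$. These sets are pairwise disjoint, because two points of a configuration cannot both equal $p$. By excision, the sum map
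$$(IT)_S=\bigoplus_{s\in S}C^*(X_S,\{x_s\neq p\})\longrightarrow C^*(X_S,F_S)$$
is a quasi-isomorphism. It is natural in $S$, so $\nu_m(X,F)=\nu_m(IT)$.

Separating the summand $s=*$ gives $(ID)^+=D\oplus I(D^+)$, and $\iota$ maps $ID$ to the second summand by $I(\iota)$. Thus $\Delta ID=D\oplus I\Delta D$. Iterating, we get the Leibniz rule
$$\Delta^mIT\cong I\Delta^mT\oplus(\Delta^{m-1}T)^{\oplus m}.$$
Since $I$ does not lower $\nu_0$, this yields $\nu_m(X,F)\geq\min\{\nu_m(T),\nu_{m-1}(T)\}$. Combining it with \eqref{TWO} and \eqref{EST}, and using $d-1\geq1$, we find
\begin{equation}\label{REC}
\nu_{m+1}(X)\geq\min\{1+\nu_m(F),\ d-1+\nu_{m-1}(F)\}.
\end{equation}
For $m=0$, the terms with index $m-1$ are omitted.

Now use induction on $m$, for all connected $d$-manifolds at once, starting from $\nu_0\geq0$. The manifold $M\setminus\{p\}$ is connected, so the inductive hypothesis applies to $F$. Since $1\geq1/\beta$ and $d-1\geq2/\beta$, both terms on the right of \eqref{REC} are at least $(m+1)/\beta$.
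\end{proof}

\section{Vanishing lines (part II): the five families}\label{PARTII}

We now check that each row of Table~\ref{TAB} fits the preceding sections.

\begin{prop}\label{ROWS}
For each row of Table~\ref{TAB}, with $k$ as in Theorem~\ref{MAIN}, there is a co-FI-space $X$ whose cohomology FI-modules are those of that row. All the $H^j(X_n;k)$ are finite-dimensional, and $\nu_m(X)\geq m/\beta$, where $\beta=2$ in the first three rows and $\beta=1$ in the last two.
\end{prop}

The proof occupies Sections~\ref{R1}--\ref{R3}. Finite-dimensionality always comes from the following observation. Suppose that $B$ is homotopy equivalent to a CW complex with finite skeleta, or is a $K(\Gamma,1)$ with $\Gamma$ of type $FP_\infty$. Then its cohomology groups with coefficients in any finite-dimensional local system are finite-dimensional. By the Serre spectral sequence, the total space of a fibration over $B$ has finite-dimensional cohomology groups whenever the fiber does.

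\subsection{Configuration spaces of surfaces}\label{R1}

Let $M$ be a connected manifold of dimension $\geq2$ that is either compact or a surface with finitely generated fundamental group. Its interior $\mathring M$ has the homotopy type of a finite complex, and so does the complement of any finite subset of $\mathring M$. Induction on $n$, using the fibrations $\Conf_n(\mathring M)\to\mathring M$, shows that $\Conf_n(\mathring M)$ has finite-dimensional cohomology groups.

A collar shows that the inclusion $\Conf_S(\mathring M)\to\Conf_S(M)$ is a homotopy equivalence. So Theorem~\ref{CONF} settles the first row.

\subsection{Classifying spaces of diffeomorphism groups}\label{R2}

Let $M$ be smooth and connected of dimension $\geq2$. Let $G$ be $\Diff(M\text{ rel }\partial M)$, or its orientation-preserving subgroup where that is intended. It acts transitively on $\Conf_n(\mathring M)$ with stabilizer $\PDiff^n(M)$, and the orbit map is a fiber bundle \cite{Pal}. Hence
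$$E_S=EG\times_G\Conf_S(\mathring M)$$
is a co-FI model for $B\PDiff^\bullet(M)$. The projection $E\to BG$ is a co-FI-fibration with fiber $\Conf_\bullet(\mathring M)$.

In the last row, $BG$ has the homotopy type of a complex with finite skeleta, a property that passes to double covers. Section~\ref{R1} then gives finite-dimensionality. Lemma~\ref{FIB} with $A=\emptyset$, together with Theorem~\ref{CONF}, gives $\nu_m(E)\geq m$.

\subsection{Pure mapping class groups and moduli spaces}\label{R3}

The homotopy sequence of $E_n\to BG$ ends with Birman's sequence \cite{Bir}
\begin{equation}\label{BIRMAN}
\pi_1G\longrightarrow\pi_1\Conf_n(\mathring M)\longrightarrow\PMod^n(M)\longrightarrow\Mod(M)\longrightarrow1.
\end{equation}
As in any fibration, the image of the first map is central. This map is trivial under our hypotheses, for the following reasons.
\begin{itemize}
\item Let $M$ be a surface with $2g+r>2$. The fibrations of \cite{FN} show that $\Conf_n(\mathring M)$ is aspherical. They also show that its fundamental group is an iterated extension of fundamental groups of surfaces of negative Euler characteristic. These groups are centerless, hence so is the extension.
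\item Let $\dim M\geq3$. By general position, $\pi_1\Conf_n(\mathring M)\to(\pi_1M)^n$ is an isomorphism. Either this group is centerless, or the first map of \eqref{BIRMAN} factors through $\pi_1\Diff(M)=0$.
\end{itemize}

For a path connected space $Y$, let $K(Y)$ be the classifying space of its fundamental groupoid. It is a $K(\pi_1Y,1)$ that is functorial in $Y$. Then $K(E_\bullet)$ is a co-FI model for the classifying spaces of the groups $\PMod^\bullet(M)$. Replace $K(E_S)\to K(BG)$ by its mapping path fibration. This gives a co-FI-fibration $X\to K(BG)$, with fiber $F$ say.

The composite $K(\Conf_S(\mathring M))\to K(E_S)\to K(BG)$ is constant, so there is a natural map $K(\Conf_S(\mathring M))\to F_S$. It is a weak equivalence, because the first map of \eqref{BIRMAN} is trivial. For a surface, asphericity gives natural weak equivalences
$$\Conf_S(\mathring M)\longleftarrow|\mathrm{Sing}\,\Conf_S(\mathring M)|\longrightarrow K(\Conf_S(\mathring M)),$$
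so $\nu_m(F)\geq m/2$ by Theorem~\ref{CONF}. For $\dim M\geq3$, the natural map $K(\Conf_S(\mathring M))\to K(M)^S$ is a weak equivalence, so $\nu_m(F)\geq m$ by Proposition~\ref{POWERS}. In both cases $\nu_m(X)\geq\nu_m(F)$ by Lemma~\ref{FIB}.

The fibers have finite-dimensional cohomology groups, by Section~\ref{R1} or because $\pi_1M$ is of type $FP_\infty$. The base is a $K(\Mod(M),1)$, and $\Mod(M)$ is of type $FP_\infty$. This is a hypothesis when $\dim M\geq3$, and a classical theorem for compact orientable surfaces \cite{Har,Iva}. The third and fourth rows follow.

Finally, for $g\geq2$ the space $\mathcal M_{g,n}$ is the quotient of the contractible Teichm\"uller space by a properly discontinuous action of $\PMod^n_{g,0}$. This gives an isomorphism $H^*(\mathcal M_{g,n};\Q)\cong H^*(\PMod^n_{g,0};\Q)$, compatible with relabelling and forgetting points (see \cite{HL}). So the second row follows from the third, and Proposition~\ref{ROWS} is proved.\qed

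\subsection{Proof of Theorem~\ref{MAIN}}

Take $X$ from Proposition~\ref{ROWS}. Table~\ref{TAB} has $w=\beta i$, so $\nu_{w+1}(X)\geq i+1/\beta>i$. Thus Theorem~\ref{ALG} applies to $W=H^i(X;k)$.

Part (b) gives the polynomial $P$. It takes integer values at all large integers, and hence at all integers. Now let $k=\Q$.

Parts (a) and (c) are the three conditions required for {\bf i)}.

For {\bf ii)}, identify $H^i(X_n/S_n;\Q)$ with the coinvariants $(W_n)_{S_n}$. For $n\geq2w$, the natural map $(W_n)_{S_n}\to(W_{n+1})_{S_{n+1}}$ is onto by (a), and both sides have dimension $c_\emptyset$ by (c). It is therefore an isomorphism.

The polynomial $Q_i$ in {\bf iii)} exists by (c) and Frobenius's formula, since $|\lambda|\leq w$ implies $|\lambda|+\lambda_1\leq2w$. The difference of two such polynomials vanishes at every tuple of non-negative integers $(z_1,\dots,z_l)$ with $z_1\geq N$, so it is zero.

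Part (d) gives {\bf iv)}, since the diagram of $V(\lambda)_n$ has at most $|\lambda|+1$ rows.\qed

\begin{thebibliography}{CMNR18}

\bibitem[And26]{And} S.~Anderson, \emph{Stability patterns for spherical and projective braid groups}, arXiv:2609.05367.

\bibitem[Arr23]{Arr} K.~Arro, \emph{FI-calculus and representation stability}, arXiv:2306.13597.

\bibitem[Bah22]{Bah} C.~Bahran, \emph{Regularity and stable ranges of FI-modules}, arXiv:2203.06698.

\bibitem[Bir74]{Bir} J.~S.~Birman, \emph{Braids, links, and mapping class groups}, Ann. of Math. Studies 82, Princeton University Press, 1974.

\bibitem[Chu12]{Chu12} T.~Church, \emph{Homological stability for configuration spaces of manifolds}, Invent. Math. \textbf{188} (2012), 465--504.

\bibitem[Chu16]{Chu16} T.~Church, \emph{Bounding the homology of FI-modules}, arXiv:1612.07803.

\bibitem[CE17]{CE} T.~Church and J.~S.~Ellenberg, \emph{Homology of FI-modules}, Geom. Topol. \textbf{21} (2017), 2373--2418.

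\bibitem[CEF15]{CEF} T.~Church, J.~S.~Ellenberg and B.~Farb, \emph{FI-modules and stability for representations of symmetric groups}, Duke Math. J. \textbf{164} (2015), 1833--1910.

\bibitem[CEFN14]{CEFN} T.~Church, J.~S.~Ellenberg, B.~Farb and R.~Nagpal, \emph{FI-modules over Noetherian rings}, Geom. Topol. \textbf{18} (2014), 2951--2984.

\bibitem[CF13]{CF} T.~Church and B.~Farb, \emph{Representation theory and homological stability}, Adv. Math. \textbf{245} (2013), 250--314.

\bibitem[CMNR18]{CMNR} T.~Church, J.~Miller, R.~Nagpal and J.~Reinhold, \emph{Linear and quadratic ranges in representation stability}, Adv. Math. \textbf{333} (2018), 1--40.

\bibitem[FN62]{FN} E.~Fadell and L.~Neuwirth, \emph{Configuration spaces}, Math. Scand. \textbf{10} (1962), 111--118.

\bibitem[FH91]{FH} W.~Fulton and J.~Harris, \emph{Representation theory: a first course}, Graduate Texts in Mathematics 129, Springer, 1991.

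\bibitem[GL19]{GL} W.~L.~Gan and L.~Li, \emph{Linear stable range for homology of congruence subgroups via FI-modules}, Selecta Math. (N.S.) \textbf{25} (2019).

\bibitem[Gu\`e25]{Gue} N.~Gu\`es, \emph{Linear stable ranges for integral homotopy groups of configuration spaces}, arXiv:2503.21556.

\bibitem[HL97]{HL} R.~Hain and E.~Looijenga, \emph{Mapping class groups and moduli spaces of curves}, Algebraic geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. 62, Amer. Math. Soc., 1997, 97--142.

\bibitem[Har86]{Har} J.~L.~Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. \textbf{84} (1986), 157--176.

\bibitem[Hat02]{Hat} A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[Iva02]{Iva} N.~V.~Ivanov, \emph{Mapping class groups}, Handbook of geometric topology, North-Holland, 2002, 523--633.

\bibitem[JR15]{JR15} R.~Jim\'enez Rolland, \emph{On the cohomology of pure mapping class groups as FI-modules}, J. Homotopy Relat. Struct. \textbf{10} (2015), 401--424; arXiv:1207.6828.

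\bibitem[JR19]{JR19} R.~Jim\'enez Rolland, \emph{Linear representation stable bounds for the integral cohomology of pure mapping class groups}, arXiv:1901.02134.

\bibitem[Mac95]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[MW]{MW} J.~Miller and J.~C.~H.~Wilson, \emph{FI-hyperhomology and ordered configuration spaces}, corrected version, arXiv:1903.02722.

\bibitem[Pal60]{Pal} R.~S.~Palais, \emph{Local triviality of the restriction map for embeddings}, Comment. Math. Helv. \textbf{34} (1960), 305--312.

\bibitem[RW13]{RW} O.~Randal-Williams, \emph{Homological stability for unordered configuration spaces}, Q. J. Math. \textbf{64} (2013), 303--326.

\bibitem[Tot96]{Tot} B.~Totaro, \emph{Configuration spaces of algebraic varieties}, Topology \textbf{35} (1996), 1057--1067.

\end{thebibliography}

\end{document}
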